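# Fresh Starts and the Adaptivity Gap in Stochastic Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the packing of items with independent random sizes under $d$ capacity constraints. The adaptivity gap is the largest factor by which an adaptive policy can outperform the best fixed list of items. It was known to lie between $\Omega(\sqrt d)$ and $O(d)$, and between $1.37$ and $4$ for the stochastic knapsack ($d=1$). We show that it lies between $d+1$ and $2d+1$, which settles its order. It is exactly $d+1$ in the limit where single items have negligible value, and also when the overflowing item is paid for. For the knapsack, the gap is thus between $2$ and $3$, and a list within a factor $3+\varepsilon$ of the adaptive optimum can be found in randomized polynomial time. We also determine the order of the gap for bounded sizes and arbitrary integer capacities.

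## 1 Introduction

A hospital that books an operating room for the day can post the order of the operations the evening before. Alternatively, it can choose each patient after the previous operation has ended, knowing how much time is left. The second practice uses the room better, but it is harder to administer. The same choice arises when jobs draw on several resources at once, such as time, money, and materials.

Dean, Goemans and Vondrák (2008) introduced the *adaptivity gap* to measure what is lost by fixing the order in advance. With one resource, their model is the stochastic knapsack problem, and they showed that its gap is between $5/4$ and $4$. Barak and Talgam-Cohen (2026) recently raised the lower bound to $1.37$. With $d$ resources, Dean, Goemans and Vondrák (2005) showed that the gap is of order $\sqrt d$ when sizes are $0/1$ vectors. For general sizes they obtained an upper bound of $O(d)$, leaving the order of the gap undetermined. To our knowledge, these are the best bounds to date.

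This paper shows that the gap is linear in $d$. Let $A$ be the adaptive optimum, $N$ the value of the best fixed list, and $W$ the value of the best single item. We prove that
$$A\le (d+1)N+dW, \tag{1}$$
and that the coefficient $d+1$ cannot be reduced, even when $W$ is negligible. The consequences are as follows.

| Problem | Previous bounds | This paper |
|---|---|---|
| $d$ resources | $\Omega(\sqrt d)$ and $O(d)$ | $d+1$ and $2d+1$ |
| Sizes at most $1$, integer capacities $B$ | $\Omega(d^{1/(B+1)})$ and $O(d^{1/B})$ | $\Theta(d^{1/B})$ |
| Knapsack | $1.37$ and $4$ | $2$ and $3$ |

The gap is exactly $d+1$ when single items have negligible value, or when the item that overflows is paid for. Outside these cases we do not determine the exact constant.

The lower bounds come from items that are usually tiny but occasionally fill a resource exactly. An adaptive policy sees that the resource is full and moves to another one, so it survives one such event per resource. A list continues with the same resource and overflows.

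The upper bound resembles an idea in Fershtman and Pavan (2020). They study a recruitment process that ends with an irreversible decision, and solve it in a fictitious environment where the process continues past that decision. In their model, starting afresh through search has one value regardless of the history. Our treatment of an overflow is analogous. In our fictitious environment, an overflow does not end the process but brings a new, empty knapsack. Each such fresh start is worth at most $N$, whatever came before it. We construct a coupling under which any adaptive policy can be imitated with at most $d$ additional knapsacks on average.

The coupling draws on several earlier techniques. Turning a random path of an adaptive policy into a non-adaptive one is standard in stochastic probing (Gupta, Nagarajan and Singla, 2017; Bradac, Singla and Zuzic, 2019), and is related to the decoupling of tangent sequences (de la Peña and Giné, 1999). Here the path is conditioned to fit at every step, while the policy's failure is tied to the true sizes. The rule for opening knapsacks is a version of next-fit (Johnson, 1974). As for the lower bounds, conflicts between a full size and a tiny one appear in the hardness reduction of Dean, Goemans and Vondrák (2005). Sizes on widely separated scales appear in the lower bound of Bansal and Nagarajan (2015) for stochastic orienteering.

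For a knapsack with small items, Dean, Goemans and Vondrák (2008) already showed that a greedy list loses a factor of at most $2+\varepsilon$. Our lower bound shows that no list does better in the worst case. Later work obtained *adaptive* $(2+\varepsilon)$-approximations for general items (Bhalgat, 2011; see also Ma, 2018), and nearly optimal adaptive policies that use slightly more capacity (Bhalgat, Goel and Khanna, 2011; Li and Yuan, 2013). Those results do not bound the adaptivity gap, but we use the latter to compute a good list.

## 2 Model

There are $n$ items and $d$ resources. Item $i$ has a random size $S_i\in\mathbb R_+^d$ with a known distribution. Sizes are independent across items, although the coordinates of one item may be dependent. Except in Proposition 2, capacities are normalized to $\mathbf 1=(1,\dots,1)$. Vector inequalities are coordinatewise, and $|x|$ denotes the sum of the coordinates of $x\ge0$.

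A set of items $I$ is worth $v(I)\ge0$. The standard problem has additive values. Our upper bound requires only that $v$ be monotone and subadditive, with $v(\emptyset)=0$.

Items are tried one at a time, each at most once, and trying an item reveals its size. The process ends when the planner stops, or when the total size first exceeds some capacity. The planner receives the value of the set of items tried, excluding the one that overflowed.

An *adaptive policy* chooses each item as a measurable function of the sizes observed so far. Let $A$ be the supremum of the expected payoffs of such policies. A randomized policy is a mixture of deterministic ones, so it suffices to consider the latter.

A *list* $L$ is a fixed sequence of distinct items. It collects its longest prefix that fits, and $V(L)$ denotes its expected payoff. Let
$$N=\max_L V(L),\qquad W=\max_i\; v(\{i\})\Pr(S_i\le \mathbf 1).$$
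A single item is a list, so $W\le N\le A$. The *adaptivity gap* of a class of instances is the supremum of $A/N$ over its instances with $N>0$.

We also consider the *lenient rule*, under which the overflowing item is included in the payoff. This describes jobs that are always completed once they have been started. The corresponding optima are denoted by $A^+$ and $N^+$.

## 3 Gains from Exact Fits

We first show that adaptivity can gain a factor of $d+1$, even when every item is small in both value and mean truncated size.

**Proposition 1.** *For every $d\ge1$ and $h\in(0,1/3]$, there is an instance with additive values, in which each item is worth $h$ and satisfies $\mathbb E\min\{|S_i|,1\}\le 2h$, such that*
$$A^+\ge A\ge d+1-2h,\qquad N\le 1+(d-1)h,\qquad N^+\le 1+dh .$$

Each resource has its own sequence of items. An item is large with probability $h$, and otherwise has a tiny size that grows rapidly along the sequence. Its large size is exactly the room left by the tiny sizes of its predecessors. A large item therefore fits with all earlier tiny items, but with no later item.

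An adaptive policy follows each sequence until an item is large, earning about $1$ per resource. It then earns about $1$ more from items that either take no room or overflow. A list survives a large outcome only if it comes from the highest-ranked item tried in its sequence. It therefore earns about $1$ in total.

Next, suppose no item can use more than one unit of any resource, and resource $j$ has capacity $b_j\ge1$. For $d\ge2$, let $\lambda>1$ solve
$$\sum_{j=1}^d\lambda^{-b_j}=1 .$$
For additive values, Dean, Goemans and Vondrák (2005) show that a non-adaptive policy comes within a factor $O(\lambda)$ of the adaptive optimum. The same construction shows that this order is correct.

**Proposition 2.** *For every $d\ge2$ and all positive integer capacities $b_1,\dots,b_d$, the adaptivity gap of instances with additive values and sizes in $[0,1]^d$ is at least $\lambda/2$.*

The gap of this class is therefore $\Theta(\lambda)$. When all capacities equal $B$, it is $\Theta(d^{1/B})$.

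## 4 Limits to Adaptivity

We now show that the gain in Proposition 1 is the largest possible, up to the value of $d$ single items.

### 4.1 Preliminaries

Fix a deterministic adaptive policy $\pi$ that operates with capacity $\rho\mathbf 1$. The case of interest is $\rho=1$, and a slightly larger $\rho$ is used only for the algorithm. Lists always have capacity $\mathbf 1$. Put
$$W_\rho=\max_i\;v(\{i\})\Pr(S_i\le\rho\mathbf 1).$$

*The simulated path.* We run $\pi$ on simulated sizes that always fit. Set $r_1=\rho\mathbf 1$. At date $t$, having been shown the sizes $Y_1,\dots,Y_{t-1}$, the policy either stops or names an item $i_t$. Let $f_t$ be the probability that a fresh draw of this item's size is at most $r_t$.

- If $f_t>0$, draw $Y_t$ from the item's size distribution conditioned on being at most $r_t$, and continue.
- If $f_t=0$, set $Y_t=0$ and make $i_t$ the last item of the path.

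In both cases, set $r_{t+1}=r_t-Y_t$. This produces distinct items $i_1,\dots,i_T$. Write $L_u=(i_u,\dots,i_T)$ for the suffix that starts at date $u$, with $L_{T+1}$ empty.

*The true sizes.* Draw $S_1,\dots,S_n$ independently of the simulated path, and put $Z_t=S_{i_t}$. Let
$$\tau=\max\{t\in\{0,\dots,T\}:\ Z_u\le r_u\text{ for all }u\le t\}.$$
The true sizes thus decide when the policy fails, but they have no influence on the order of the items.

**Lemma 1.** *The sequence $(i_1,\dots,i_\tau)$, together with $i_{\tau+1}$ when $\tau<T$, has the same distribution as the sequence of items that $\pi$ packs, together with the item on which it overflows, if any. Moreover,*
$$\mathbb E\sum_{t\le\tau}|Z_t|=\mathbb E\sum_{t\le\tau}|Y_t|=\rho d-\mathbb E|r_{\tau+1}| .$$

*The fictitious environment.* Now pack $i_1,\dots,i_\tau$, at their true sizes, into knapsacks of capacity $\mathbf 1$. Open an empty knapsack at date $1$, and let $X_t$ be the load of the current knapsack at the start of date $t$. For each $t\le\tau$:

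- If $X_t+Z_t\le\mathbf 1$, place $i_t$ in the knapsack and set $X_{t+1}=X_t+Z_t$.
- Otherwise, say that $i_t$ *spills*. Set it aside, close the knapsack, and open a new one at date $t+1$, with $X_{t+1}=0$.

Let $Q$ be the set of spilled items, and let $K$ be their number.

**Lemma 2.** *We have $\mathbb E K\le\rho d$ and $\mathbb E\sum_{i\in Q}v(\{i\})\le\rho d\,W_\rho$.*

The first bound holds because each spill uses more than one unit of true size, and true and simulated sizes have the same expected total. The second needs more care, since an item that rarely fits may be worth much more than $W_\rho$.

### 4.2 The adaptivity gap

Each knapsack in the fictitious environment is filled by a suffix of the simulated path. That suffix is determined before any of its true sizes is seen, so it is a legitimate list. This yields the main result.

**Proposition 3.** *For every instance with monotone subadditive values,*
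$$A\le(d+1)N+dW\qquad\text{and}\qquad A^+\le(d+1)N^+ .$$
*Consequently, for additive values as well as for monotone subadditive values:*

*(a) The adaptivity gap lies between $d+1$ and $2d+1$.*

*(b) For $0<\delta<1/d$, the gap of the instances with $W\le\delta A$ lies between $d+1$ and $(d+1)/(1-d\delta)$.*

*(c) Under the lenient rule, the gap equals $d+1$.*

The two parts of the coefficient $d+1$ match the two parts of the example in Section 3. One knapsack is needed even if nothing spills. Each resource then accounts for at most one more, on average.

The argument uses only single items and suffixes of the simulated path. It therefore gives an algorithm whenever a good adaptive policy can be simulated, even one that needs slightly more capacity.

**Proposition 4.** *Let $d=1$, let values be additive, and let the size distributions have finite, explicitly given supports, with all data rational. For every fixed $\varepsilon\in(0,1)$, a randomized polynomial-time algorithm finds, with probability at least $2/3$, a list $L$ with $V(L)\ge A/(3+\varepsilon)$.*

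The list itself uses no extra capacity.

## 5 Discussion

How much is it worth to watch the sizes as they are realized? When no single item matters much, adaptivity is worth at most one additional list per resource, and this amount can be approached. Restricting sizes to $0/1$ vectors hides most of this gain, because it excludes conflicts between nearly full and tiny sizes.

The lower bounds rely on exact fits, so they do not apply to lists that are given extra capacity. The upper bound under the standard rule relies on values not depending on sizes, so it does not cover the correlated model of Gupta, Krishnaswamy, Molinaro and Ravi (2011). We have also not determined whether the term $dW$ in (1) is necessary. For the knapsack, this is the question of whether the gap for unrestricted items equals $2$.

## A Proofs

Both lower bounds use the following family of items. Fix positive integers $b$ and $m$, a probability $h\in(0,1)$, and a number $0<\gamma\le1/(b+2)$. Put
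$$\eta_k=\gamma^{m+1-k},\qquad \sigma_k=\eta_1+\dots+\eta_{k-1}.$$
Summing the geometric series gives
$$b\,\sigma_k<\eta_k\quad(1\le k\le m),\qquad \sigma_{m+1}<1/2 .$$

A *ladder* consists of $m$ items that use one resource of capacity $b$, and none of the other resources. The item of rank $k$ is *large* with probability $h$, and then has size $1-\sigma_k$. Otherwise its size is $\eta_k$. In both cases its size lies in $[\eta_k,1]$. Ladders have two properties.

**(P1)** *Trying the items in increasing rank, and stopping after the $b$-th large one, never overflows.* With fewer than $b$ large items, the load is at most $b-1+\sigma_{m+1}<b$. If the $b$-th large item has rank $k$, the load is at most $(b-1)+\sigma_k+(1-\sigma_k)=b$.

**(P2)** *A set containing $b$ large items, and another item ranked above all of them, does not fit.* If that item has rank $k$, the load is at least $b(1-\sigma_k)+\eta_k>b$.

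**Proof of Proposition 1.** Choose $m$ with $(1-h)^m\le h/(d+1)$. Give each resource a ladder with $b=1$ and $\gamma=h$. Add $m$ further items that use only the first resource. Each of these is large, with size $2$, with probability $h$, and has size $0$ otherwise. Every item is worth $h$. Since $\eta_k\le h$, every item satisfies $\mathbb E\min\{|S_i|,1\}\le2h$.

*Adaptive policy.* Run each ladder as in (P1), and then try the further items. Each ladder yields
$$h\sum_{t=0}^{m-1}(1-h)^t=1-(1-h)^m,$$
and the further items yield $(1-h)\bigl(1-(1-h)^m\bigr)$. Hence
$$A^+\ge A\ge(d+1-h)\bigl(1-(1-h)^m\bigr)\ge d+1-2h .$$

*Lists.* Consider the first $t$ items of any list, and exempt the highest-ranked item of each ladder among them. By (P2), these $t$ items fit only if none of the non-exempt items is large. At most $d$ items are exempt, so the probability of fitting is at most $(1-h)^{\max\{t-d,0\}}$. Therefore
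$$N\le h\Bigl(d+\sum_{k\ge1}(1-h)^k\Bigr)=1+(d-1)h .$$
The lenient rule adds at most one item, so $N^+\le1+dh$. ∎

**Proof of Proposition 2.** Let $h=1/\lambda$ and $q_j=h^{b_j}$, so that $\sum_jq_j=1$. Give resource $j$ a ladder with $b=b_j$ and $\gamma=1/(b_j+2)$. Each of its items is worth $q_j/b_j$.

*Adaptive policy.* Run each ladder as in (P1). As $m\to\infty$, the expected number of items packed from ladder $j$ tends to $b_j/h$. The expected payoff thus tends to $\sum_jq_j/h=\lambda$.

*Lists.* Fix a list and scan it from the beginning. For each ladder, hold the highest-ranked item seen so far. When another item of that ladder appears, retire the lower-ranked of the two. Group the retired items of ladder $j$, in order of retirement, into blocks of $b_j$ items.

The complete blocks are disjoint and depend only on the list. Number them in order of completion, and let $p_k=q_j$ if block $k$ belongs to ladder $j$. Block $k$ is worth $p_k$. All its items are large with probability $p_k$, independently across blocks.

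The held item outranks every retired item of its ladder. By (P2), a prefix can therefore fit only if no block completed within it consists entirely of large items. In any prefix, at most $b_j$ items of ladder $j$ lie outside the complete blocks. Across all ladders, these items are worth at most $\sum_jq_j=1$. Thus
$$V(L)\le1+\sum_kp_k\prod_{l<k}(1-p_l)\le2 .$$
So $N\le2$ for every $m$, and the claim follows by letting $m\to\infty$. ∎

**Proof of Proposition 3.** Fix $\pi$, and keep $\rho$ general for later use. Let $U$ be the set of dates at which a knapsack is opened. It has $1+K$ elements. For $u\in U$, let $C_u$ be the set of items placed in the knapsack opened at $u$.

*Standard rule.* The sets $C_u$ and $Q$ partition $\{i_1,\dots,i_\tau\}$. By Lemma 1 and subadditivity, the expected payoff of $\pi$ satisfies
$$\operatorname{val}(\pi)\le\mathbb E\sum_{u\in U}v(C_u)+\mathbb E\sum_{i\in Q}v(\{i\}).$$

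Fix $u$, and condition on the entire simulated path and on $Z_1,\dots,Z_{u-1}$. This determines both $L_u$ and whether $u\in U$. The items of $L_u$ differ from $i_1,\dots,i_{u-1}$, and the path is independent of the true sizes. The true sizes of the items of $L_u$ are therefore still independent, with their original distributions.

When $u\in U$, the set $C_u$ is a prefix of $L_u$ that fits. By monotonicity, its conditional expected value is at most $V(L_u)$. Summing over $u$ and applying Lemma 2 gives
$$\operatorname{val}(\pi)\le\mathbb E\sum_{u\in U}V(L_u)+\rho d\,W_\rho . \tag{2}$$
For $\rho=1$, the right side is at most $(1+\mathbb EK)N+dW\le(d+1)N+dW$. Taking the supremum over $\pi$ proves the first inequality.

*Lenient rule.* Let $\rho=1$. By Lemma 1, the policy earns the expected value of $\{i_1,\dots,i_{\min\{\tau+1,T\}}\}$. Extend each $C_u$ by the next item of $L_u$, if there is one. For a closed knapsack this is the spilled item, and for the last knapsack it is $i_{\tau+1}$. The extended sets cover all the items for which $\pi$ is paid.

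Each extended set is a fitting prefix of $L_u$ followed by at most one item. It is thus contained in the set that $L_u$ collects under the lenient rule. The same conditioning bounds its expected value by $N^+$. The payoff of $\pi$ is therefore at most $(1+\mathbb EK)N^+\le(d+1)N^+$.

*Consequences.* The upper bounds in (a) and (b) follow from $W\le N$ and $W\le\delta A$, respectively, and the one in (c) was just proved. All three lower bounds follow from Proposition 1 as $h\to0$, since its instances have $W\le h$ and $A\ge1$. ∎

**Proof of Proposition 4.** We use the following result of Bhalgat, Goel and Khanna (2011); see also Li and Yuan (2013). For the stochastic knapsack with additive values and any fixed $\delta>0$, one can compute in polynomial time an adaptive policy that, with capacity $1+\delta$, earns at least $(1-\delta)A$. Here $A$ is the optimum for capacity $1$.

Assume $A>0$, as otherwise any list will do. Set $\delta=\varepsilon/20$ and $\rho=1+\delta$. Replace every size above $1$ by $3$. This changes neither $A$ nor the value of any list, and it ensures that $W_\rho=W$. Let $\pi$ be the policy given by the cited result.

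The algorithm draws independent simulated paths of $\pi$. Its candidates are all suffixes of these paths, together with the best single item. It estimates the value of each candidate and returns the one with the highest estimate.

*A good candidate exists.* Put
$$\beta=\frac{(1-2\delta)A}{1+2\rho}.$$
If $W\ge\beta$, the single item is worth at least $\beta$. Otherwise, let $p$ be the probability that a simulated path has a suffix worth at least $\beta$. At most $n+1$ knapsacks are opened, and no list is worth more than $A$. So (2) and Lemma 2 give
$$(1-\delta)A\le(1+\rho)\beta+(n+1)Ap+\rho\beta=(1-2\delta)A+(n+1)Ap .$$
Thus $p\ge\delta/(n+1)$. With $\lceil2(n+1)/\delta\rceil$ paths, some candidate is worth at least $\beta$ with probability at least $1-e^{-2}>5/6$.

*A good candidate can be identified.* Write $w_i=v(\{i\})\Pr(S_i\le1)\le W$. For a list $L=(l_1,l_2,\dots)$,
$$V(L)=\sum_{t:\,w_{l_t}>0}w_{l_t}\Pr\bigl(S_{l_1}+\dots+S_{l_t}\le1\ \big|\ S_{l_t}\le1\bigr).$$
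By Hoeffding's inequality and a union bound, polynomially many samples estimate all these conditional probabilities to within $\delta/n$, for all candidates at once, with probability at least $5/6$. Each $V(L)$ is then known to within $\delta W$.

Let $M\ge W$ be the value of the best candidate. With probability at least $2/3$, both events hold, and the returned list is worth at least
$$M-2\delta W\ge(1-2\delta)\beta=\frac{(1-2\delta)^2}{3+2\delta}\,A\ge\frac{A}{3+\varepsilon}.$$
The last step uses $(3+\varepsilon)(1-4\delta)\ge3+\varepsilon-16\delta\ge3+2\delta$. ∎

## B Omitted Proofs

Let $\mathcal H_t$ be the information generated by $(i_u,Y_u,Z_u)$ for $u\le\min\{t,T\}$, and let
$$G_t=\{\tau\ge t-1,\ T\ge t\}.$$
The event $G_t$ is determined by $\mathcal H_{t-1}$. On this event, so are $i_t$, $r_t$, $f_t$ and $X_t$. Given $\mathcal H_{t-1}$, the variable $Z_t$ has the size distribution of item $i_t$ and is independent of $Y_t$. This holds because $i_t$ is a new item and the simulated path is independent of the true sizes.

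**Proof of Lemma 1.** On $G_t$, define
$$\widetilde S_t=\begin{cases}Y_t&\text{if }Z_t\le r_t,\\ Z_t&\text{otherwise.}\end{cases}$$
Given $\mathcal H_{t-1}$ and the event $Z_t\le r_t$, the variables $Y_t$ and $Z_t$ have the same distribution. Hence, given $\mathcal H_{t-1}$, the variable $\widetilde S_t$ has the size distribution of item $i_t$.

Showing $\pi$ the sizes $\widetilde S_1,\widetilde S_2,\dots$ therefore produces a correctly distributed run of $\pi$. This run follows the simulated path for as long as $Z_t\le r_t$, and overflows at the first date at which that inequality fails. This proves the first claim.

The same equality of distributions shows that, on $G_t$,
$$\mathbb E\bigl[|Z_t|\,1_{\{Z_t\le r_t\}}\mid\mathcal H_{t-1}\bigr]=\mathbb E\bigl[|Y_t|\,1_{\{Z_t\le r_t\}}\mid\mathcal H_{t-1}\bigr].$$
Since $\{t\le\tau\}=G_t\cap\{Z_t\le r_t\}$, taking expectations and summing over $t$ gives the first equality in the lemma. The second follows from $\sum_{t\le\tau}Y_t=\rho\mathbf 1-r_{\tau+1}$. ∎

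**Proof of Lemma 2.** A spill at date $t$ implies $|X_t+Z_t|>1$. Adding over the knapsacks gives
$$K+|X_{\tau+1}|\le\sum_{t\le\tau}|Z_t| .$$
By Lemma 1,
$$\mathbb E\bigl[K+|X_{\tau+1}|+|r_{\tau+1}|\bigr]\le\rho d. \tag{3}$$
This proves the first claim.

On $G_t$, let
$$c_t=\Pr\bigl(X_t+Z_t\not\le\mathbf 1\ \big|\ \mathcal H_{t-1},\ Z_t\le r_t\bigr),$$
with $c_t=0$ if $f_t=0$. If $X_t+r_t\le\mathbf 1$, then $c_t=0$. Otherwise $|X_t|+|r_t|>1$. In both cases,
$$c_t\le|X_t|+|r_t| . \tag{4}$$

Given $\mathcal H_{t-1}$ and $G_t$, a spill occurs at date $t$ with probability $f_tc_t$, while $\tau=t-1$ with probability $1-f_t$. Writing $c_t=f_tc_t+(1-f_t)c_t$, and then using (4) and (3), we obtain
$$\mathbb E\sum_t1_{G_t}\,c_t=\mathbb EK+\mathbb E\bigl[c_{\tau+1}1_{\{\tau<T\}}\bigr]\le\rho d .$$
Finally, $r_t\le\rho\mathbf 1$ implies $v(\{i_t\})f_t\le W_\rho$. Therefore
$$\mathbb E\sum_{i\in Q}v(\{i\})=\mathbb E\sum_t1_{G_t}\,v(\{i_t\})f_tc_t\le\rho d\,W_\rho ,$$
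which is the second claim. ∎
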